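\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\vac}{|0\rangle}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\pro}{\mathrm{pro}}
\newcommand{\Pro}{\mathrm{Pro}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Vertex algebra cohomology as a derived functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the cohomology of an arbitrary vertex algebra of CFT type is computed, in all degrees, by the Ext groups of the vacuum module in the abelian category of pro-modules. No free generation, finite generation or $C_2$-cofiniteness is assumed. For a simple vertex algebra without nontrivial Casimir elements, we prove that every finite system of correlation functions that is consistent with the operator product expansion to a sufficiently high order is realized in a module. It follows that in this case complete topological modules suffice to compute the cohomology. We show by an example that this fails without some hypothesis on the vertex algebra.
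\end{abstract}

\keywords{Vertex algebra cohomology, basic complex, Ext groups, correlation functions, topological modules.}

\maketitle

\section{Introduction}\label{sec:1}

Bakalov, De Sole, Heluani and Kac \cite{BDSHK18}, following Tamarkin \cite{Tam02}, constructed a cohomology theory of vertex algebras from the chiral operad of Beilinson and Drinfeld \cite{BD04}. An $n$-cochain of a vertex algebra $V$ with coefficients in a module $M$ is a linear map
\begin{equation}\label{eq:1.1}
V^{\otimes n}\otimes\mc O^{\star,T}_n\to
M[\lambda_1,\dots,\lambda_n]/\langle\partial+\lambda_1+\dots+\lambda_n\rangle ,
\end{equation}
subject to sesquilinearity and symmetry conditions, where $\mc O^{\star,T}_n=\mb F[(z_i-z_j)^{\pm1}]_{i<j}$. For $n=0,1,2$, the cohomology $H^n_{\ch}(V,M)$ describes Casimir elements, derivations and square-zero extensions. A different theory was proposed by Huang \cite{Hua14}.

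The cohomology of a Lie algebra $\mathfrak g$ is the derived functor $\Ext_{\mathfrak g}(\mb F,M)$, and so is determined by representation theory. In the same spirit, the basic cohomology of a Lie conformal algebra is the cohomology of its annihilation Lie algebra \cite{BKV99}. It is natural to ask for such a description for vertex algebras. An analogy with Hochschild cohomology was suggested by Borcherds \cite{B98}, and self-extensions of the vacuum module appear in gauge theory \cite{CCG19}. There is no formal reason for a positive answer. For a commutative vertex algebra with $\partial=0$, the cohomology $H_{\ch}$ is Harrison cohomology \cite{BDSK20}, which need not vanish on injective modules.

The known method of computation applies when $\gr V$ is an algebra of differential polynomials. Bakalov, De Sole and Kac \cite{BDSK19} computed the cohomology of the main Poisson vertex algebras of this kind, by means of the basic complex and a Virasoro element. In \cite{BDSK20} they deduced results on the bounded cohomology of freely generated vertex algebras. For vertex algebras with null vectors, there are vanishing theorems in degrees $1$ and $2$ \cite{Han26,LQ26,BN26}.

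In the present paper, we answer the above question in all degrees and for all vertex algebras of CFT type. We use a normalized form $\widetilde C(V,M)$ of the basic complex of \cite{DSHK24}, with cohomology $\widetilde H(V,M)$. We also allow modules whose underlying space is a countable inverse system of vector spaces, as Gaitsgory and Kazhdan did for groups \cite{GK04}. These \emph{pro-modules} form an abelian category, which contains the ordinary modules. Our first main result (Theorem \ref{thm:main}) is the isomorphism
\begin{equation}\label{eq:1.2}
\widetilde H^n(V,M)\simeq\Ext^n_{\pro}(V,M),\qquad n\geq0 .
\end{equation}
In particular, $\widetilde H(V,V)$ is an associative algebra, and it acts on each $\widetilde H(V,M)$. If $V$ has a Virasoro element $L$, and $\partial$ acts on $M$ as $L_{(0)}$, we obtain (Corollary \ref{cor:main})
\begin{equation}\label{eq:1.3}
H^n_{\ch}(V,M)\simeq\Ext^n_{\pro}(V,M)\oplus\Ext^{n+1}_{\pro}(V,M),\qquad n\geq0 .
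\end{equation}
This has the same shape as the answer $H^n(\mathfrak g,\mb F)\oplus H^{n+1}(\mathfrak g,\mb F)$ found in \cite{BDSK19} for the affine Poisson vertex algebra.

To prove \eqref{eq:1.2}, we describe the injective pro-modules. They are made of finite systems of correlation functions that satisfy the operator product expansion up to a finite order. We filter the cochains with values in these systems by the total number of points. The Cousin resolution then shows that the associated graded complex does not depend on the products in $V$, and it is acyclic for an elementary reason.

Our second main result concerns simple vertex algebras whose only Casimir elements are the multiples of $\int\vac$. This class contains every simple conformal vertex algebra of CFT type for which the Lie algebra $V_1$ has zero center. We prove an approximation theorem (Theorem \ref{thm:approx}): a finite system of correlation functions that extends to a sufficiently high finite order is of the form
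\begin{equation}\label{eq:1.4}
\varphi\bigl(a_1(z_1)\cdots a_k(z_k)m\bigr),
\end{equation}
for a vector $m$ in an ordinary module and a linear map $\varphi$. Hence the injective pro-modules constructed here are completions of ordinary modules, and \eqref{eq:1.2}, \eqref{eq:1.3} hold with Ext taken among complete topological modules (Theorem \ref{thm:top}). The proof refines the density argument of Dong and Mason \cite{DM97}; the result is related to the nondegeneracy property of Etingof and Kazhdan \cite{EK00}.

Some enlargement of the category of modules is unavoidable. In Proposition \ref{prop:example}, we give a vertex algebra of CFT type with an injective ordinary module $J$ such that $\widetilde H^2(V,J)\neq0$. We do not know whether ordinary modules suffice for every simple $V$. We also leave open whether the finite dimensionality theorem of \cite{BDSK19} extends to all simple, strongly finitely generated conformal vertex algebras.

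We work over a field $\mb F$ of characteristic $0$. All vertex algebras are purely even, and modules are not required to be graded. The field corresponding to $a\in V$ is written as $a(z)=\sum a_{(n)}z^{-n-1}$. We put $z_{ij}=z_i-z_j$ and $\partial_z^{(j)}=\partial_z^j/j!$.

\section{Vertex algebra cohomology}\label{sec:2}

This section fixes the notation for polar parts, introduces the basic complex in the form that we need, and relates it to $H_{\ch}(V,M)$.

\subsection{Vertex algebras of CFT type}\label{sec:2.1}

\begin{definition}
A vertex algebra $V$ is of \emph{CFT type} if it has a grading $V=\bigoplus_{\Delta\in\frac12\mb Z_+}V_\Delta$ by finite-dimensional subspaces such that
$$
(V_\Delta)_{(n)}V_{\Delta'}\subset V_{\Delta+\Delta'-n-1},\qquad V_0=\Ker\partial=\mb F\vac .
$$
It is \emph{conformal} if it has a Virasoro element $L$ with $L_{(0)}=\partial$ and $L_{(1)}|_{V_\Delta}=\Delta$.
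\end{definition}

Elements of $\Ker\partial$ are central. So the condition on $\Ker\partial$ follows from the others when $V$ is simple or conformal. From now on, $V$ is of CFT type. Then $V_+=\bigoplus_{\Delta>0}V_\Delta$ is a free $\mb F[\partial]$-module. We fix a graded subspace $Q$ with $V_+=\mb F[\partial]\otimes Q$, and denote by $Q_p$ the sum of its components of weight $\leq p$.

Let $\mc O_N=\mb F[z_1,\dots,z_N]$, $\Pi_N=\prod_{i<j}z_{ij}$ and $\mc O^\star_N=\mc O_N[\Pi_N^{-1}]$. Let $\mc D_N$ be the algebra of differential operators on $\mc O_N$. The space
$$
\mc V_N=V^{\otimes N}\otimes\mc O_N^\star
$$
is a $\mc D_N$-module, where $\partial_{z_i}$ acts as the sum of $\partial$ on the $i$-th factor and $\partial/\partial z_i$ on $\mc O^\star_N$. The group $S_N$ permutes the factors and the variables simultaneously. The module $\mc V_N$ is the increasing union of the submodules
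$$
\mc V_N^p=\mc D_N\cdot\bigl((\mb F\vac+Q_p)^{\otimes N}\otimes\Pi_N^{-p}\bigr),\qquad p\in\mb Z_+ .
$$
Each $\mc V^p_N$ is a direct sum of submodules indexed by the set of factors occupied by $\vac$. The summand with no such factor is the \emph{free} $\mc D_N$-module generated by the space $Q_p^{\otimes N}\otimes\Pi_N^{-p}$. To see this, filter it by the order in the derivatives.

\subsection{Polar parts}\label{sec:2.2}

For a vector space $E$, let
$$
K_k(E)=E[[z_1,\dots,z_k]][z_1^{-1},\dots,z_k^{-1}],\qquad
K_k^\star(E)=K_k(E)[\Pi_k^{-1}] .
$$
Let $\delta_n=\bigotimes_{i=1}^n\mb F[w_i^{\pm1}]/\mb F[w_i]$. It is a $\mc D_n$-module on which each $w_i$ is locally nilpotent and every nonzero polynomial acts surjectively. We write $[g]_w$ for the part of a series $g$ with negative powers of $w$. For an element of $K^\star_{k+1}(E)$ with last variable $w$, this is taken after expanding it in $K_k^\star(E)((w))$.

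For $g\in K^\star_k(E)$, expand $g$ in powers of $z_{ij}$, with coefficients depending on the variables other than $z_i$. Denote by $\mu_{ij}g$ the part with negative powers of $z_{ij}$. For $x=v_1\otimes\dots\otimes v_N\otimes f\in\mc V_N$, define
$$
\mu_{ij}x=\sum_{r\geq0}z_{ij}^{-r-1}x_r,\qquad x_r\in\mc V_{N-1},
$$
in the same way, after replacing the two factors $v_i$, $v_j$ by the single factor $v_i(z_{ij})v_j$, attached to $z_j$. The sum is finite. Linear maps are applied to it coefficientwise.

In both cases $\mu_{ij}$ commutes with differential operators, and $\mu_{ji}$ is obtained from $\mu_{ij}$ by Taylor expansion. For $\mc V_N$, the latter statement is skewsymmetry. Furthermore, for distinct indices,
\begin{equation}\label{eq:jacobi}
\mu_{ij}\mu_{lm}=\mu_{lm}\mu_{ij},\qquad
\mu_{il}\mu_{jl}-\mu_{jl}\mu_{il}=\mu_{jl}\mu_{ij}.
\end{equation}
In the last term, $z_{ij}^{-1}=(z_{il}-z_{jl})^{-1}$ is expanded in nonnegative powers of $z_{jl}$, and only negative powers of $z_{jl}$ are kept in the result. The second relation is Cauchy's theorem for $K^\star_k(E)$, and the Borcherds identity for $\mc V_N$.

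\begin{lemma}[cf.\ {\cite[3.1.5]{BD04}}]\label{lem:cousin}
Let $g_{ij}\in\bigoplus_{r\geq0}z_{ij}^{-r-1}K^\star_{k-1}(E)$, for $1\leq i<j\leq k$, satisfy
$$
\mu_{ij}g_{lm}=\mu_{lm}g_{ij},\qquad \mu_{il}g_{jl}-\mu_{jl}g_{il}=\mu_{jl}g_{ij},
$$
for disjoint pairs and for $i<j<l$, respectively. Then there exists $g\in K^\star_k(E)$, unique modulo $K_k(E)$, such that $\mu_{ij}g=g_{ij}$ for all $i<j$.
\end{lemma}
\begin{proof}
With $\mc O_k$ in place of $K_k(E)$, this is the exactness in degrees $0$ and $1$ of the Cousin resolution of $\mc O_k$ for the stratification by diagonals. Tensor this resolution with $K_k(E)$. This $\mc O_k$-module is flat, and $K_k(E)/z_{ij}K_k(E)=K_{k-1}(E)$.
\end{proof}

\subsection{The basic complex}\label{sec:2.3}

Let $M$ be a $V$-module. A \emph{basic $n$-cochain} is a skewsymmetric $\mc D_n$-linear map
$$
Y\colon\mc V_n\to M\otimes\delta_n
$$
that is \emph{normalized}, i.e., vanishes when one of its arguments is $\vac$. Here the variables of $\mc V_n$ are denoted by $w_i$. For $x=v_0\otimes\dots\otimes v_n\otimes f$, let
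\begin{equation}\label{eq:d}
(dY)(x)=\sum_{i=0}^n(-1)^i\bigl[v_i(w_i)\,Y(v_0\otimes\stackrel{i}{\check{\dots}}\otimes v_n\otimes f)\bigr]_{w_i}
+\sum_{i<j}(-1)^{i+j}\,Y(\mu_{ij}x).
\end{equation}
In the first sum, $f$ is expanded in the domain where $w_i$ is large. In the second sum, the same is done with $w_{ij}^{-r-1}$, and the new factor is placed first. Only finitely many terms of these expansions contribute.

The cochain $dY$ is normalized. Indeed, let $v_0=\vac$. Then the term $i=0$ of the first sum cancels the terms $i=0$ of the second, because the part of $f$ that vanishes at $w_0=\infty$ is the sum of its principal parts at the points $w_0=w_j$. All other terms are zero. One has $d^2=0$ (cf.\ \cite{BDSHK18,DSHK24} and Lemma \ref{lem:d2} below). We denote this complex by $\widetilde C(V,M)$ and its cohomology by $\widetilde H(V,M)$.

\subsection{Relation to vertex algebra cohomology}\label{sec:2.4}

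In this subsection, $M$ is endowed with an operator $\partial$ such that $[\partial,a(z)]=\partial_za(z)$. The transform $g\mapsto\Res e^{\sum\lambda_iw_i}g$ identifies $\delta_n$ with $\mb F[\lambda_1,\dots,\lambda_n]$. It takes $\partial_{w_i}$ to $-\lambda_i$ and $w_i$ to $\partial/\partial\lambda_i$. With $z_i=-w_i$, the complex $C_{\ch}(V,M)$ of \cite{BDSHK18} consists of the skewsymmetric maps \eqref{eq:1.1} that commute with all $w_{ij}$ and $\partial_{w_i}$. Up to a sign, its differential is \eqref{eq:d}. Its cochains are not required to be normalized.

\begin{lemma}\label{lem:norm}
The subcomplex of normalized cochains in $C_{\ch}(V,M)$ computes $H_{\ch}(V,M)$.
\end{lemma}
\begin{proof}
Let $F^r$ consist of the cochains that vanish whenever fewer than $r$ arguments lie in $V_+$ and the others equal $\vac$. This is a decreasing filtration by subcomplexes, finite in each degree. The degree $r$ term of $\gr^r$ is the space of normalized $r$-cochains. It suffices to show that the cohomology of $\gr^r$ is exactly this term.

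Let $r\geq1$. In degree $r+s$, call $w_1,\dots,w_r$ the variables attached to $V_+$, and $t_1,\dots,t_s$ those attached to $\vac$. Given $Y\in\gr^r$, let $Y_0$ be its residue in all the $t_j$. It is a map defined on $V_+^{\otimes r}\otimes A_s$, where
$$
A_s=\mc O^{\star,T}_{r+s}\Big/\sum_j\partial_{t_j}\mc O^{\star,T}_{r+s}.
$$
By partial fractions and induction on $s$, the $\mc O_r^{\star,T}$-module $A_s$ is free. A basis is formed by the products of $r$ possibly empty chains
$$
\frac1{(t_{j_1}-t_{j_2})(t_{j_2}-t_{j_3})\cdots(t_{j_m}-w_i)},\qquad i=1,\dots,r,
$$
such that every $t_j$ occurs in exactly one chain. These classes are killed by all $\partial_{w_i}$.

The correspondence $Y\mapsto Y_0$ is a bijection onto the space of skewsymmetric maps that commute with the $w_{ij}$ and $\partial_{w_i}$. Its inverse is $Y(f)=Y_0(e^{\sum\nu_j(t_j-w_1)}f)$, where $\nu_j$ is the variable dual to $t_j$ and $\lambda_1$ has been eliminated. This series is finite. Indeed, for homogeneous $f$, the classes of $f\prod(t_j-w_1)^{n_j}$ have coordinates with bounded denominators and growing degrees.

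By skewsymmetry in the $t_j$, only the lengths of the chains matter. The differential of $\gr^r$ is dual to the signed sum of the residues at $t_j=\infty$, $t_j=t_l$ and $t_j=w_i$. A chain $e_m$ of length $m\geq1$ has $m+1$ nonzero residues: one for each of its factors, and one at $t_{j_1}=\infty$. With the signs of \eqref{eq:d}, their sum is $\sum_{i=0}^m(-1)^ie_{m-1}$. Thus $\bigoplus_m\mb Fe_m$ has homology $\mb Fe_0$. Taking its $r$-th tensor power, and then $S_r$-equivariant maps, proves the claim.

For $r=0$, use one of the vacuum variables in place of $w_1$. In positive degrees, this identifies $\gr^0$ with the Harrison complex of $\mb F$ with coefficients in $\Ker(\partial|_M)$ (cf.\ \cite{BDSK20}). That complex has one copy of $\Ker(\partial|_M)$ in each of the degrees $1$ and $2$, and $d$ is an isomorphism between them.
\end{proof}

Define an endomorphism of the complex $\widetilde C(V,M)$ by
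$$
(\partial Y)(v\otimes f)=\partial\,Y(v\otimes f)-Y(\partial v\otimes f),\qquad v\in V^{\otimes n}.
$$
The next proposition follows the pattern of \cite{BKV99,BDSK19}.

\begin{proposition}\label{prop:les}
\begin{enumerate}[(a)]
\item For every $n\geq0$, there is an exact sequence
$$
\widetilde H^n(V,M)\xrightarrow{\partial}\widetilde H^n(V,M)\to H^n_{\ch}(V,M)\to
\widetilde H^{n+1}(V,M)\xrightarrow{\partial}\widetilde H^{n+1}(V,M).
$$
\item If $V$ is conformal and $\partial=L_{(0)}$ on $M$, then $\partial=0$ on $\widetilde H(V,M)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $n\geq1$. A basic cochain is the same as a skewsymmetric map $Q^{\otimes n}\otimes\mc O_n^{\star,T}\to M[\lambda_1,\dots,\lambda_n]$ that commutes with the $w_{ij}$. On such maps, $\partial$ acts by composition with $\partial+\Lambda$, where $\Lambda=\sum\lambda_i$. Normalized cochains of $C_{\ch}(V,M)$ have the same description, with values in the cokernel of $\partial+\Lambda$.

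Write $M[\lambda_1,\dots,\lambda_n]=M[\Lambda]\otimes\mb F[\lambda_i-\Lambda/n]$. The operator $\partial+\Lambda$ acts injectively on the first factor, while the $w_{ij}$ and $S_n$ act on the second. Hence $\partial$ is injective on $\widetilde C^n(V,M)$, and its cokernel is the space of normalized cochains. In degree $0$ the cokernel is $M/\partial M=C^0_{\ch}(V,M)$. Now (a) follows from Lemma \ref{lem:norm}.

For (b), let $(\iota Y)(v\otimes f)=\Res_{w_0}Y(L\otimes v\otimes f)$. In $\iota(dY)$, the terms of \eqref{eq:d} with $i=0$ give $\partial Y$, and the others give $-d(\iota Y)$. So $\partial=\iota d+d\iota$.
\end{proof}

\section{Pro-modules and correlation functions}\label{sec:3}

Here we define the category of pro-modules, construct its injective objects, and extend the basic cohomology to it.

\subsection{Pro-modules}\label{sec:3.1}

Let $\Pro$ be the category of \emph{towers} $X=(X_0\leftarrow X_1\leftarrow\cdots)$ of vector spaces, with
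$$
\Hom(X,X')=\varprojlim_j\varinjlim_i\Hom(X_i,X'_j).
$$
We use the following standard facts.

The category $\Pro$ is abelian, and kernels and cokernels are computed levelwise after reindexing. Vector spaces, viewed as constant towers, are injective objects. Countable products exist and are exact, and every $X$ embeds in $\prod_iX_i$.

The functor $\lim=\Hom(\mb F,\,\cdot\,)$ has only one higher derived functor $\lim^1$, and both commute with countable products. A tower is \emph{strict} if it is isomorphic to one with surjective maps. This is equivalent to the Mittag-Leffler condition, and it implies $\lim^1=0$ (see \cite[Section 3.5]{W94}).

Functors such as $E\mapsto E((z))$ and $K_k^\star$ are applied to towers levelwise.

\begin{definition}\label{def:pro}
A \emph{pro-module} over $V$ is a tower $X$ with morphisms $a(z)\colon X\to X((z))$, linear in $a\in V$, such that $\vac(z)$ is the identity and the following holds. If $N\geq0$ and $a_{(n)}b=0$ for all $n\geq N$, then
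\begin{align}
(z-w)^Na(z)b(w)&=(z-w)^Nb(w)a(z),\label{eq:loc}\\
(a_{(N-1-j)}b)(w)&=\partial_z^{(j)}\bigl((z-w)^Na(z)b(w)\bigr)\big|_{z=w},\qquad j\geq0.\label{eq:ope}
\end{align}
\end{definition}

A pro-module whose tower is constant is an ordinary $V$-module. The functor $X\mapsto X((z))$ is exact and commutes with countable products in $\Pro$. Hence pro-modules form an abelian category with countable products. We denote its Ext groups by $\Ext_{\pro}$.

As for ordinary modules, \eqref{eq:loc} implies that $\Pi_k^N\,a_1(z_1)\cdots a_k(z_k)$ is independent of the order of the factors for large $N$. Placing each factor last in turn bounds the pole in each variable. So $a_1(z_1)\cdots a_k(z_k)$ is the expansion of a unique morphism $X\to K^\star_k(X)$, which we denote in the same way.

\subsection{Systems of correlation functions}\label{sec:3.2}

A \emph{truncation} $\tau$ of length $\ell$ is a sequence of submodules $\tau_N=\mc V_N^{p_N}$, for $0\leq N\leq\ell$, with $p_0\geq\dots\geq p_\ell$, such that all coefficients of $\mu_{ij}x$ lie in $\tau_{N-1}$ whenever $x\in\tau_N$. It suffices to check this on the finitely many generators of $\tau_N$. So one can choose $\ell$ and $p_\ell$ arbitrarily, and then $p_{\ell-1},p_{\ell-2},\dots$ large enough. Thus truncations form a countable directed set under inclusion. An inverse system indexed by them defines an object of $\Pro$.

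We consider functions of $k$ \emph{outer} variables $z_1,\dots,z_k$ and $n$ \emph{inner} variables $w_1,\dots,w_n$. Note that all $z_{ij}$ and all $z_i-w_j$ act invertibly on $K_k^\star(E)\otimes\delta_n$.

\begin{definition}\label{def:trunc}
Let $C^n_\tau(E)$ be the space of families of $\mc D_{k+n}$-linear maps
$$
Y_k\colon\tau_{k+n}\to K^\star_k(E)\otimes\delta_n,\qquad 0\leq k\leq\ell-n,
$$
with the following properties.
\begin{enumerate}[C1]
\item $Y_k$ is symmetric in the outer arguments and skewsymmetric in the inner ones.
\item $Y_k$ vanishes if an inner argument is $\vac$. If the $i$-th outer argument is $\vac$, then
$$
Y_k\bigl(g\cdot(\vac\otimes x)\bigr)=g\,Y_{k-1}(x).
$$
Here $x\in\tau_{k+n-1}$ involves the remaining arguments, and $g$ has poles only on diagonals that involve $z_i$.
\item $\mu_{ij}Y_k(x)=Y_{k-1}(\mu_{ij}x)$ for any two outer indices $i,j$.
\end{enumerate}
Elements of $\mc F_\tau(E)=C^0_\tau(E)$ are called \emph{systems of correlation functions of order $\tau$}. We denote by $\mc F(E)$ the tower $(\mc F_\tau(E))_\tau$.
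\end{definition}

The right-hand side of the formula in C2 defines a $\mc D_{k+n}$-linear map on a module that contains the corresponding summand of $\tau_{k+n}$. The condition means that $Y_k$ agrees with it on that summand.

A system $F\in\mc F_\tau(E)$ is determined by the finitely many functions
$$
F_k(a_1,\dots,a_k)=F_k(a_1\otimes\dots\otimes a_k\otimes1),\qquad k\leq\ell,
$$
where the $a_i$ run over a basis of $Q_{p_k}$. Condition C3 says that they obey the operator product expansion modulo $z_{ij}^{p_k}$.

For $a\in V$, define $(a(w)F)_k(x)$ to be the expansion of $F_{k+1}(x\otimes a)$ in powers of $w=z_{k+1}$. For each $\tau$ and all large $\tau'$, this gives a map $\mc F_{\tau'}(E)\to\mc F_\tau(E)((w))$. Conditions C1--C3 for $F_{k+1}$ and $F_{k+2}$ give the axioms of Definition \ref{def:pro}. So $\mc F(E)$ is a pro-module.

\begin{proposition}\label{prop:inj}
For every pro-module $X$, composition with $F\mapsto F_0$ is a bijection $\Hom_V(X,\mc F(E))\to\Hom(X,E)$. Consequently, $\mc F(E)$ is injective, and every pro-module embeds in a countable product of pro-modules of this form.
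\end{proposition}
\begin{proof}
Let $\varphi\colon X\to E$ be a morphism. For given $\tau$ and large $i$, the formula
$$
F_k(a_1,\dots,a_k)=\varphi\bigl(a_1(z_1)\cdots a_k(z_k)m\bigr),\qquad m\in X_i,
$$
defines a map $X_i\to\mc F_\tau(E)$. Indeed, C1--C3 amount to finitely many identities, and these follow from Definition \ref{def:pro}. The maps so obtained form a homomorphism that lifts $\varphi$. It is the only one, because $(a_1(z_1)\cdots a_k(z_k)F)_0=F_k(a_1,\dots,a_k)$.

The functor $\Hom(\,\cdot\,,E)$ is exact, so $\mc F(E)$ is injective. The homomorphism $X\to\prod_i\mc F(X_i)$ lifts the embedding $X\to\prod_iX_i$, so it is an embedding.
\end{proof}

\subsection{Cohomology with coefficients in a pro-module}\label{sec:3.3}

For a pro-module $X$, let $\mc C^n(X)$ be the tower whose $p$-th term is the space of normalized skewsymmetric $\mc D_n$-linear maps $\mc V_n^p\to X_p\otimes\delta_n$. By the freeness noted in Section \ref{sec:2.1}, the functor $\mc C^n$ is exact and commutes with countable products.

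Formula \eqref{eq:d} makes $\mc C(X)$ a complex in $\Pro$. Indeed, on each $\mc V^p_{n+2}$, the proof that $d^2=0$ uses only finitely many instances of the module axioms. We set
$$
\mb H^n(X)=H^n\bigl(R\lim\mc C(X)\bigr).
$$
These functors form a $\delta$-functor on pro-modules, which commutes with countable products.

\begin{lemma}\label{lem:H0}
\begin{enumerate}[(a)]
\item For an ordinary module $M$, we have $\mb H^n(M)=\widetilde H^n(V,M)$.
\item For every pro-module $X$, we have $\mb H^0(X)=\Hom_V(V,X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The maps in the tower $\mc C^n(M)$ are surjective, since $\Pi_n$ acts surjectively on $\delta_n$. Its limit is $\widetilde C^n(V,M)$. This proves (a).

The space $\mb H^0(X)$ consists of those $m\in\lim X$ for which no $a(z)m$ has a pole. A homomorphism $V\to X$ is determined by the image of $\vac$, which is such a vector. Conversely, given $m$, put $\psi(b)=b(w)m|_{w=0}$. By \eqref{eq:loc}, $(z-w)^Na(z)b(w)m$ is a power series in $z$ and $w$. At $w=0$ it equals $z^Na(z)\psi(b)$. By \eqref{eq:ope}, the coefficient of $z^j$ in the latter series is $\psi(a_{(N-1-j)}b)$. Hence $\psi$ is a homomorphism.
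\end{proof}

\section{Cohomology as a derived functor}\label{sec:4}

In this section, we prove the first main theorem.

\begin{theorem}\label{thm:main}
Let $V$ be a vertex algebra of CFT type. For every $V$-module $M$, there are isomorphisms
$$
\widetilde H^n(V,M)\simeq\Ext^n_{\pro}(V,M),\qquad n\geq0,
$$
which are natural in $M$ and compatible with the connecting homomorphisms.
\end{theorem}

\subsection{The truncated complexes}\label{sec:4.1}

Fix $E$ and $\tau$. Let $Y\in C^n_\tau(E)$, and let $x\in\tau_{k+n+1}$ have inner variables $w_0,\dots,w_n$. Define
\begin{equation}\label{eq:dtau}
(dY)_k(x)=\sum_{i=0}^n(-1)^i\bigl[Y_{k+1}(x^{(i)})\bigr]_{w_i}+\sum_{0\leq i<j\leq n}(-1)^{i+j}\,Y_k(\mu_{ij}x).
\end{equation}
Here $x^{(i)}$ is $x$ with the $i$-th inner argument regarded as the last outer one. The second sum is over inner indices and is read as in \eqref{eq:d}.

\begin{lemma}\label{lem:d2}
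Formula \eqref{eq:dtau} makes $C_\tau(E)$ a complex. The tower of these complexes is isomorphic to $\mc C(\mc F(E))$.
\end{lemma}
\begin{proof}
Each term of \eqref{eq:dtau} is $\mc D$-linear, and the sum satisfies C1. The operations in \eqref{eq:dtau} commute with taking polar parts along outer diagonals. They also commute with multiplication by the functions $g$ in C2. So $dY$ satisfies C3 and the outer part of C2.

Suppose that the inner argument at $w_0$ is $\vac$, and write $x=g\cdot(\vac\otimes x')$. The term $i=0$ of the first sum is $[g]_{w_0}Y_k(x')$, where $g$ is expanded in the domain $|w_j|\ll|w_0|\ll|z_l|$. The principal parts of $g$ at $w_0=z_l$ contribute no negative powers of $w_0$. Those at $w_0=w_j$ cancel the terms $i=0$ of the second sum. All other terms vanish. Thus $dY\in C^{n+1}_\tau(E)$.

To compute $d^2Y$, we use Cauchy's theorem in the form
$$
\bigl[[h]_{w_j}\bigr]_{w_i}-\bigl[[h]_{w_i}\bigr]_{w_j}=[\mu_{ij}h]_{w_j},\qquad h\in K^\star_{k+2}(E).
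$$
By this and C3, the terms that contain $Y_{k+2}$ cancel the terms in which two inner arguments are merged and the result is made outer. The terms in which two arguments are merged and a third one is made outer occur twice, with opposite signs. The terms with two mergers cancel by \eqref{eq:jacobi}.

Finally, since the $z_i-w_j$ act invertibly on the target, $Y_k$ is determined by its values on the elements $x'\otimes x''$ with $x'\in\mc V_k$ and $x''\in\mc V_n$. Any $\mc D$-linear assignment of such values extends uniquely over the $(z_i-w_j)^{-1}$. For fixed $x''$, the conditions on the outer arguments say that $x'\mapsto Y_k(x'\otimes x'')$ is a system of correlation functions with coefficients in $\delta_n$. This gives mutually inverse morphisms between the two towers, and they take \eqref{eq:dtau} to \eqref{eq:d}.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $1\leq k\leq\ell-n$. Any family $Y_0,\dots,Y_{k-1}$ that satisfies \textup{C1--C3} extends to such a family $Y_0,\dots,Y_k$.
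\end{lemma}
\begin{proof}
On the summands of $\tau_{k+n}$ that contain $\vac$, define $Y_k$ by C2. If there are several vacuum arguments, the possible definitions agree, by C2 for $Y_{k-1}$. On these summands C3 holds. For a pair of indices that does not include the chosen vacuum argument, it follows from C2 and C3 for $Y_{k-1}$. For a pair that includes it, it follows from $\vac(z)=1$, because $Y_{k-1}$ commutes with multiplication by functions whose poles involve outer variables.

The remaining summand is free. Let $x$ be one of its basis elements, and put $g_{ij}=Y_{k-1}(\mu_{ij}x)$ for outer indices $i<j$. By C3 for $Y_{k-1}$, any further polar part of $g_{ij}$ is obtained by applying $Y_{k-2}$ to the corresponding polar part of $\mu_{ij}x$. So \eqref{eq:jacobi} shows that the $g_{ij}$ satisfy the hypothesis of Lemma \ref{lem:cousin}, coefficientwise in $\delta_n$. Choose $Y_k(x)$ with $\mu_{ij}Y_k(x)=g_{ij}$, and extend by $\mc D_{k+n}$-linearity.

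Now C2 and C3 hold. They are preserved by averaging over $S_k\times S_n$ with the appropriate sign, and this yields C1.
\end{proof}

\begin{proposition}\label{prop:acyclic}
We have $H^n(C_\tau(E))=0$ for all $n\geq1$. The space $\mc R_\tau=H^0(C_\tau(E))$ consists of the systems of order $\tau$ that have no poles at $z_i=0$.
\end{proposition}
\begin{proof}
The second claim is immediate from \eqref{eq:dtau}. For the first, let $F^N$ consist of the cochains with $Y_k=0$ for $k+n<N$. This is a finite filtration by subcomplexes. The first sum in \eqref{eq:dtau} preserves the total number of arguments, and the second lowers it. So only the first sum survives in $\gr^N$.

Let $Y\in F^N$ have degree $n$, and let $k=N-n$. By C2, the map $Y_k$ vanishes on the summands that contain $\vac$. By C3, it takes values in $K_k(E)\otimes\delta_n$. So it is given by a linear map
$$
W=Q_{p_N}^{\otimes N}\otimes\Pi_N^{-p_N}\longrightarrow K_k(E)\otimes\delta_n
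$$
that satisfies C1. By Lemma \ref{lem:extend}, every such map occurs.

For $J\subset\{1,\dots,N\}$, let $K_J$ be a copy of $K_{N-|J|}(E)\otimes\delta_{|J|}$ in which the inner variables are those indexed by $J$. We have shown that
$$
\gr^NC_\tau(E)\simeq\Hom_{S_N}(W,K^\bullet),\qquad K^n=\bigoplus_{|J|=n}K_J\otimes\textstyle\bigwedge^n\mb F^J .
$$
The differential of $K^\bullet$ is the alternating sum of the maps $[\,\cdot\,]_{z_i}\colon K_J\to K_{J\cup\{i\}}$.

Let $K(S)\subset K_N(E)$ be the space of series in which the variables indexed by $S$ have only negative exponents, and the others only nonnegative ones. Then $K_J=\bigoplus_{S\supset J}K(S)$, and the above maps are the projections. Hence $K^\bullet$ is the direct sum over $S$ of $K(S)$ tensored with the augmented cochain complex of the simplex on $S$. The latter complex is exact unless $S=\emptyset$, in which case it is concentrated in degree $0$. Since $\Hom_{S_N}(W,\,\cdot\,)$ is exact, the claim follows.
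\end{proof}

\subsection{Proof of the theorem and its consequences}\label{sec:4.2}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:d2} and Proposition \ref{prop:acyclic}, the complex $\mc C(\mc F(E))$ is quasi-isomorphic in $\Pro$ to the tower $\mc R=(\mc R_\tau)$, placed in degree $0$. We claim that $\lim^1\mc R=0$.

Say that $F\in\mc R_\tau$ has degree $s$ if $F_k(a_1,\dots,a_k)$ is homogeneous of degree $s-\sum\Delta_i$ for $a_i\in V_{\Delta_i}$. Conditions C1--C3 are homogeneous for this degree. By C3, the functions $F_k(a_1,\dots,a_k)$ with $a_i\in Q_{p_k}$ lie in $\Pi_k^{-m}E[[z_1,\dots,z_k]]$, where $m$ depends only on $\tau$. Therefore
$$
\mc R_\tau=\prod_sE\otimes R_{\tau,s},\qquad \dim R_{\tau,s}<\infty ,
$$
compatibly with restriction. For each $s$, the tower $(E\otimes R_{\tau,s})_\tau$ satisfies the Mittag-Leffler condition. Since $\lim^1$ commutes with levelwise products, the claim follows.

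Thus $\mb H^n(\mc F(E))=0$ for $n\geq1$. By Proposition \ref{prop:inj}, every pro-module embeds in an injective one on which all $\mb H^n$ with $n\geq1$ vanish. Hence the $\mb H^n$ are the right derived functors of $\mb H^0$. It remains to apply Lemma \ref{lem:H0}.
\end{proof}

\begin{corollary}\label{cor:main}
Let $V$ be of CFT type, and let $M$ be a $V$-module.
\begin{enumerate}[(a)]
\item $\widetilde H(V,V)$ is a graded associative algebra, and $\widetilde H(V,M)$ is naturally a right module over it.
\item If $V$ is conformal and $\partial=L_{(0)}$ on $M$, then
$$
H^n_{\ch}(V,M)\simeq\Ext^n_{\pro}(V,M)\oplus\Ext^{n+1}_{\pro}(V,M),\qquad n\geq0 .
$$
\end{enumerate}
\end{corollary}
\begin{proof}
The products in (a) are the Yoneda products. Part (b) follows from Theorem \ref{thm:main} and Proposition \ref{prop:les}.
\end{proof}

\section{Simple vertex algebras}\label{sec:5}

Lemma \ref{lem:extend} adds new points to a system of correlation functions, but it does not raise the order to which the given functions obey the operator product expansion. In this section, we use simplicity to overcome this.

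\subsection{The approximation theorem}\label{sec:5.1}

We shall assume the following condition on $V$:
\begin{itemize}
\item[(S)] $V$ is a graded subalgebra of a simple vertex algebra $U$ of CFT type, and $a_{(0)}U\neq0$ for every nonzero $a\in Q$.
\end{itemize}
For $U=V$, this says that $V$ is simple and $H^0_{\ch}(V,V)=\mb F\int\vac$.

\begin{example}
Let $V$ be simple and conformal, and let $a\in Q$ have weight $\Delta$. By skewsymmetry, $a_{(0)}L\equiv(\Delta-1)\partial a$ modulo $\partial^2V$. So (S) holds as soon as no nonzero $a\in V_1$ has $a_{(0)}=0$. This covers the simple quotients of the Virasoro algebras, of the affine vertex algebras of simple Lie algebras at noncritical levels, and of their principal $W$-algebras. It also covers the vertex algebras of positive definite even lattices. Over $\mb C$, the free boson satisfies (S) with $U$ a lattice vertex algebra.
\end{example}

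\begin{theorem}\label{thm:approx}
Assume \textup{(S)}. For every truncation $\tau$, there is a truncation $\tau'\supset\tau$ with the following property. For every $E$ and every $F\in\mc F_{\tau'}(E)$, there exist a $V$-module $M$, a vector $m\in M$ and a linear map $\varphi\colon M\to E$ such that $F$ agrees on $\tau$ with the system \eqref{eq:1.4}.
\end{theorem}

Let $\mc J(E)\subset\lim\mc F(E)$ consist of the systems $F$ for which the order of the pole of $F_k(a_1,\dots,a_k)$ at $z_1=0$ is bounded in terms of $F$ and $a_1$ alone. This subspace is stable under all $a_{(n)}$, and $a_{(n)}F=0$ for large $n$. So $\mc J(E)$ is an ordinary $V$-module. Each of its elements $F$ is the system \eqref{eq:1.4} with $m=F$ and $\varphi(F)=F_0$.

The proof of Theorem \ref{thm:approx} uses three lemmas. The first one constructs elements of $\mc J(E)$.

Let $b\in U$, and let $h$ be a function of a variable $x$ and possibly of other variables. Put
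$$
b[x]\,(u_1\otimes\dots\otimes u_r\otimes h)=\sum_{s=1}^r\sum_{j\geq0}
u_1\otimes\dots\otimes b_{(j)}u_s\otimes\dots\otimes u_r\otimes\partial_x^{(j)}h\big|_{x=z_s}.
$$
Let $\varepsilon\colon U\to\mb F$ be the projection to $U_0$. Let $\varepsilon_r$ be the map that replaces $u_1\otimes\dots\otimes u_r$ by the rational function $\varepsilon(u_1(z_1)\cdots u_r(z_r)\vac)\in\mc O_r^\star$.

\begin{lemma}\label{lem:systems}
Let $b_1,\dots,b_t\in U$, and let $h\in K_t(E)$ depend on $x_1,\dots,x_t$. Then the functions
$$
S_r(u)=\varepsilon_r\bigl(b_t[x_t]\cdots b_1[x_1]\,(u\otimes h)\bigr),\qquad u\in V^{\otimes r},
$$
define an element of $\mc J(E)$.
\end{lemma}
\begin{proof}
First let $h=x_1^{n_1}\cdots x_t^{n_t}$ with all $n_i\geq0$. By the commutator formula,
$$
S_r(u)=\varepsilon\bigl(b_{t(n_t)}\cdots b_{1(n_1)}\,u_1(z_1)\cdots u_r(z_r)\vac\bigr).
$$
So C1--C3 and the translation property hold for polynomial $h$. For fixed arguments, each of these identities has the form
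$$
\sum_{\sigma,\gamma}c_{\sigma,\gamma}(z)\,(\partial^\gamma h)(z_{\sigma(1)},\dots,z_{\sigma(t)})=0 .
$$
The sum is finite, $\sigma$ runs over maps from $\{1,\dots,t\}$ to the set of indices of the variables, and the $c_{\sigma,\gamma}$ are rational functions independent of $h$. The jets of polynomials at distinct points are independent. Hence all $c_{\sigma,\gamma}$ vanish, and the identities hold for every $h$.

The total order of the derivatives that are evaluated at $z_1$ is bounded by the sum of the weights of $u_1,b_1,\dots,b_t$. This bounds the pole at $z_1=0$.
\end{proof}

\begin{lemma}\label{lem:theta}
For every $\alpha\in Q_p^*$, there is an operator $\Theta_\alpha(x,y)$ such that, for $r=1$ and $h$ independent of $y$,
$$
\Theta_\alpha(x,y)\,(a\otimes h(x))=\alpha(a)\,\vac\otimes h(z_1),\qquad a\in Q_p .
$$
It is a finite sum of terms $c[y]\,b[x]\,P$ and $b[x]\,(\,\cdot\,)|_{y=x}\,P$, where $b,c\in U$ and $P$ is a differential operator in $x,y$ with polynomial coefficients.
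\end{lemma}
\begin{proof}
We first note that $U$ is irreducible over itself. The ideal generated by a homogeneous $a\neq0$ is spanned by the vectors $\partial^j(c_{(n)}a)$. Looking at weight $0$, we find a homogeneous combination of modes that sends $a$ to $\vac$. It kills all vectors of smaller weight, so every nonzero submodule contains $\vac$. Also, every endomorphism of this module is a scalar. Indeed, it sends $\vac$ to a central vector, and a nonzero central vector of positive weight would generate a proper ideal.

Fix $b\in U$ and $\beta\in U^*$. Let $G$ be the finite-dimensional span of $\vac$ and all $a_{(j)}b$ with $a\in Q_p$, $j\geq0$. By the Jacobson density theorem, some element $\theta$ of the algebra generated by the modes acts on $G$ as $u\mapsto\beta(u)\vac$. The submodule generated by a vector $m$ of any module is spanned by the vectors $c_{(n)}m$ (see \cite{DM97} and \cite[Proposition 4.5.6]{LL04}). Applying this to a direct sum of copies of $U$, we may assume that $\theta$ is a finite sum $c_{(-1)}+\sum_{j\geq0}c^j_{(j)}$. Evaluating at $\vac$ gives $c=\beta(\vac)\vac$. Put
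$$
\Theta_{b,\beta}=\beta(\vac)\,b[x]\,(\,\cdot\,)|_{y=x}+\sum_jc^j[y]\,b[x]\,(y-x)^j .
$$
We have $e^{t\partial}c_{(j)}e^{-t\partial}=\sum_l\binom jl(-t)^{j-l}c_{(l)}$ and $b(t)a=e^{t\partial}a(-t)b$. Therefore, with $z=z_1$,
\begin{align*}
\Theta_{b,\beta}\,(a\otimes h(x))
&=\Res_t\,h(z+t)\,e^{t\partial}\,\theta\,e^{-t\partial}\,b(t)a\\
&=\Res_t\,h(z+t)\,\beta\bigl(a(-t)b\bigr)\,\vac
=-\vac\otimes\beta([a_\lambda b])\big|_{\lambda=-\partial_z}\,h(z).
\end{align*}

Let $b$ and $\beta$ be homogeneous. The maps $a\mapsto\beta([a_\lambda b])$ generate a graded $\mb F[\lambda]$-submodule of $Q_p^*[\lambda]$. By (S), their values at $\lambda=0$ span $Q_p^*$. By the graded Nakayama lemma, the submodule is all of $Q_p^*[\lambda]$, so it contains $\alpha$. Hence a linear combination of the operators $\Theta_{b,\beta}\,\partial_x^s$ has the required property.
\end{proof}

\begin{lemma}\label{lem:realize}
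For all $k\geq1$ and $p$, there is an even integer $q$ with the following property. For every $E$ and every symmetric linear map $G\colon Q_p^{\otimes k}\to\Pi_k^{q}K_k(E)$, there exists $S\in\mc J(E)$ such that $S_k=G$ on $Q_p^{\otimes k}$ and $S_r=0$ on $Q_p^{\otimes r}$ for $r<k$.
\end{lemma}
\begin{proof}
Let $\alpha_1,\dots,\alpha_k$ be elements of a fixed basis of $Q_p^*$, and let $H\in K_{2k}(E)$. By Lemma \ref{lem:systems}, the formula
$$
S_r(u)=\varepsilon_r\bigl(\Theta_{\alpha_1}(x_1,y_1)\cdots\Theta_{\alpha_k}(x_k,y_k)\,(u\otimes H)\bigr)
$$
defines an element of $\mc J(E)$. It is a sum of terms in which a derivative of $H$ is taken and each of the variables $x_i,y_i$ is set equal to some $z_s$. Choose $m$ larger than the orders of all derivatives that occur for $u\in Q_p^{\otimes r}$, $r\leq k$, and for all choices of the $\alpha_i$.

Let $I$ be the ideal of $\mb F[x,y]$ generated by the $y_i-x_i$, and let
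$$
\Xi=\prod_{i<j}(x_i-x_j)(x_i-y_j)(y_i-x_j)(y_i-y_j).
$$
Then $\Xi\equiv\Pi_k(x)^4$ modulo $I$. Put $q=8m$. By the binomial formula, there is a polynomial $P$ divisible by $\Xi^m$ such that $P\equiv\Pi_k(x)^q$ modulo $I^m$. Given $h=\Pi_k^qg$ with $g\in K_k(E)$, take $H=P(x,y)\,g(x)$.

Since $\Xi^m$ divides $H$, a term vanishes if two variables from different pairs $(x_i,y_i)$ are set equal to the same $z_s$. This always happens when $r<k$. For $r=k$, in each remaining term both $x_i$ and $y_i$ are set equal to $z_{\sigma(i)}$, for a permutation $\sigma$. In such terms we may replace $H$ by $h(x)$. By Lemma \ref{lem:theta},
$$
S_k(a_1,\dots,a_k)=\sum_{\sigma\in S_k}\alpha_1(a_{\sigma(1)})\cdots\alpha_k(a_{\sigma(k)})\,h(z_{\sigma(1)},\dots,z_{\sigma(k)}).
$$
Now take $h=G(e_1,\dots,e_k)/k!$, where $e_i$ is the basis vector dual to $\alpha_i$, and sum over all choices of $\alpha_1,\dots,\alpha_k$.
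\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
It suffices to prove the following claim for every $k$. For each $p$, there is a truncation $\tau'$ such that, for every $F\in\mc F_{\tau'}(E)$, some $S\in\mc J(E)$ satisfies $S_r=F_r$ on $Q_p^{\otimes r}$ for all $r\leq k$.

For $k=0$, take $S_r=F_0\,\varepsilon_r$. Let $k\geq1$, and take $q$ from Lemma \ref{lem:realize}. Choose $p'\geq p$ such that
$$
a_{(n)}b\in\mb F\vac+\mb F[\partial]Q_{p'}\qquad\text{for all } a,b\in Q_p,\ n\geq-q .
$$
Choose $\tau'$ for which the claim holds for $k-1$ and $p'$, and enlarge it so that $\tau'_k$ contains $Q_p^{\otimes k}\otimes\Pi_k^{-q}$.

After subtracting an element of $\mc J(E)$, we may assume that $F_r=0$ on $Q_{p'}^{\otimes r}$ for all $r<k$. For $a\in Q_p^{\otimes k}$, conditions C2 and C3 then give
$$
\mu_{ij}\bigl(z_{ij}^{-q}F_k(a)\bigr)=F_{k-1}\bigl(\mu_{ij}(a\otimes z_{ij}^{-q})\bigr)=0 .
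$$
So $\Pi_k^{-q}F_k(a)$ has no poles on the diagonals, and $F_k(a)\in\Pi_k^qK_k(E)$. Lemma \ref{lem:realize}, applied to $G=F_k$, completes the induction.
\end{proof}

\subsection{Topological modules}\label{sec:5.2}

The functor $\lim$ identifies strict towers with complete Hausdorff vector spaces that have a countable base of open subspaces. We call strict pro-modules \emph{topological modules}. In such a module, the operators $a_{(n)}$, $n\in\mb Z$, are equicontinuous for each $a$, and $a_{(n)}m\to0$ as $n\to+\infty$. Ordinary modules are the discrete ones.

Topological modules are closed under extensions and quotients among pro-modules. So they form an exact category, in which a short exact sequence is given by a closed submodule and the corresponding quotient. We denote its Yoneda Ext groups by $\Ext_{\mathrm{top}}$.

\begin{theorem}\label{thm:top}
Assume \textup{(S)}. Then $\mc F(E)$ is a topological module, in which the ordinary module $\mc J(E)$ is dense. For every $V$-module $M$,
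$$
\widetilde H^n(V,M)\simeq\Ext^n_{\mathrm{top}}(V,M),\qquad n\geq0 .
$$
If, in addition, $V$ is conformal and $\partial=L_{(0)}$ on $M$, then
$$
H^n_{\ch}(V,M)\simeq\Ext^n_{\mathrm{top}}(V,M)\oplus\Ext^{n+1}_{\mathrm{top}}(V,M),\qquad n\geq0 .
$$
\end{theorem}
\begin{proof}
By Theorem \ref{thm:approx}, the spaces $\mc F_{\tau'}(E)$ and $\mc J(E)$ have the same image in $\mc F_\tau(E)$. This gives both the Mittag-Leffler condition and the density.

Countable products and quotients of strict towers are strict. So, by Proposition \ref{prop:inj}, every topological module has an injective resolution among pro-modules whose terms and cycles are all topological modules. This is also an injective resolution in the exact category of topological modules. Hence $\Ext_{\mathrm{top}}=\Ext_{\pro}$. Now apply Theorem \ref{thm:main} and Corollary \ref{cor:main}.
\end{proof}

\subsection{A vertex algebra for which pro-modules are needed}\label{sec:5.3}

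Let $V=\mb F\vac\oplus\mb F[\partial]u$ be the commutative vertex algebra in which $u$ has weight $1$ and the ideal $\mb F[\partial]u$ has square zero. It is of CFT type. Let $J=\mb F\oplus\mb F((z))$, with the action
$$
u(w)\,(c,g)=(g(w),0).
$$

\begin{proposition}\label{prop:example}
The module $J$ is injective among ordinary modules and among topological modules, but $\widetilde H^2(V,J)\neq0$.
\end{proposition}
\begin{proof}
A system $F\in\mc F_\tau(\mb F)$ is an arbitrary sequence of symmetric functions
$$
F_k(u,\dots,u)\in\Pi_k^{p_k}K_k(\mb F),\qquad k\leq\ell .
$$
Denote by $X^k$ the tower of these spaces of symmetric functions. Then $\mc F(\mb F)=\prod_kX^k$ as a tower, and $X^0\oplus X^1$ is a submodule isomorphic to $J$. For $k\geq2$, the tower $X^k$ is a decreasing sequence of subspaces with zero intersection. So any morphism from a strict tower to $\mc F(\mb F)$ factors through $J$. The injectivity of $J$ now follows from Proposition \ref{prop:inj}.

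Let $X=\mc F(\mb F)/J=\prod_{k\geq2}X^k$. By the proof of Theorem \ref{thm:main}, we have $\widetilde H^2(V,J)\simeq\mb H^1(X)$. Since $\lim\mc C^n(X)=0$ for all $n$,
$$
\mb H^1(X)=\Ker\bigl(d\colon{\lim}^1X\to{\lim}^1\mc C^1(X)\bigr).
$$
The field $u(w)$ vanishes on the direct factor $X^2$ of $X$, so this kernel contains $\lim^1X^2$.

Now $\lim^1X^2=\widehat A/A$, where $A=K_2(\mb F)^{S_2}$ and $\widehat A$ is its $z_{12}^2$-adic completion. The element $\sum_{j\geq0}\bigl(z_{12}/(z_1z_2)\bigr)^{2j}$ of $\widehat A$ has nonzero homogeneous components of arbitrarily negative degree. Hence it does not lie in $A$.
\end{proof}

\end{document}
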